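\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\widetilde{\operatorname{Kh}}}
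\newcommand{\CKh}{\operatorname{CKh}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\uHFK}{\widetilde{\operatorname{HFK}}}
\newcommand{\uCFK}{\widetilde{\operatorname{CFK}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Pointed Khovanov homology and the cube of resolutions]{Pointed Khovanov homology and the cube of resolutions for knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Levine, and Sarkar defined an Alexander filtration on the unoriented cube of resolutions for knot Floer homology, and proved that its associated graded complex has the same $E_1$ page as the pointed Khovanov complex. They conjectured that the two complexes are quasi-isomorphic. We disprove this conjecture and prove a corrected form of it. The homology of their associated graded complex has width equal to the Turaev genus of the diagram plus two. The conjecture is true for alternating diagrams, but it fails for some diagram of every link, and for every diagram of $8_{20}$. On the other hand, for every diagram the same cube carries a different filtration whose associated graded complex is homotopy equivalent to the pointed Khovanov complex. This gives the rank inequalities over $\Z_2$ that the conjecture was meant to imply.
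\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is a conjecture of Baldwin, Levine, and Sarkar \cite{BLS}. It was proposed as an explanation for the inequality
\begin{equation}\label{eq:rasmussen}
2^{l-1}\rank\rKh(L)\ge\rank\HFK(L)
\end{equation}
between the reduced Khovanov homology and the knot Floer homology of an $l$-component link, which Rasmussen \cite{Ras} had predicted for knots. Unless we say otherwise, coefficients are in $\F=\Z_2$.

Let $L$ be an oriented link diagram with $n$ crossings, in which every component passes through a crossing. Let $\p$ consist of one point on each of the $m=2n$ edges, and let $\LL=(L,\p)$. Two complexes are attached to $\LL$ in \cite{BLS}, and each is a direct sum over the complete resolutions $L_v$, $v\in\{0,1\}^n$. One is the pointed Khovanov complex $\CKh(L,\p)$, the Koszul complex of the basepoint actions on $\CKh(L)$, with homology $\Kh(L,\p)$. The other is the complex $(X,D)$ obtained by iterating Manolescu's skein triangle \cite{Man}, following Baldwin and Levine \cite{BL}. It has a delta grading $\Delta$, and its homology is $\uHFK(-\hat\LL)$, where $-\hat\LL$ is the split union of the mirror of $\LL$ with a once-pointed unknot.

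The Alexander gradings of the resolutions define a filtration $\GG$ on $(X,D)$, whose associated graded complex is denoted $(X,D^0)$. Both $(X,D^0)$ and $\CKh(L,\p)$ are also filtered by the height $\abs v$ in the cube. The main theorem of \cite{BLS} compares the resulting spectral sequences.

\begin{theorem}[{\cite[Theorems 1.7 and 4.4]{BLS}}]\label{thm:BLS}
The $E_1$ pages of the height spectral sequences of $(X,D^0)$ and $\CKh(L,\p)$ are isomorphic as delta-graded chain complexes.
\end{theorem}

\begin{conjecture}[{\cite[Conjectures 1.6 and 4.3]{BLS}}]\label{conj:BLS}
There is a quasi-isomorphism between $(X,D^0)$ and $\CKh(L,\p)$ which preserves the height filtrations and the delta gradings. In particular, $H_*(X,D^0)\cong\Kh(L,\p)$.
\end{conjecture}

The inequality \eqref{eq:rasmussen} has since been proved by other routes. Dowlin \cite{Dow} proved it over $\Q$, along with a pointed version, using an oriented cube of resolutions. Nahm \cite{Nahm} proved it over $\Z_2$, using a new skein triangle for minimally pointed links and a spectral sequence from ordinary Khovanov homology to unoriented link Floer homology. Neither argument involves $(X,D)$, and as far as we know Conjecture~\ref{conj:BLS} has remained open.

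We shall see that the conjecture concerns the right complex but the wrong filtration. The \emph{Turaev genus} of a connected diagram is
\[
g_T=\tfrac12(n+2-l_\zero-l_\one),
\]
where $l_\zero$ and $l_\one$ count the circles in the all-$0$ and all-$1$ resolutions. It vanishes for alternating diagrams, and only alternating links have diagrams with $g_T=0$ \cite{DFKLS}. The \emph{width} of a delta-graded group is one more than the difference between its largest and smallest gradings. A link is \emph{thin} if $\rKh(L)$ has width one.

\begin{theorem}\label{thm:alexander}
Conjecture~\ref{conj:BLS} is false. More precisely, let $L$ be a connected diagram.
\begin{enumerate}
\item\label{it:width} The width of $H_*(X,D^0)$ is exactly $g_T+2$.
\item\label{it:alt} If $g_T=0$, then the isomorphism of Theorem~\ref{thm:BLS} is induced by a filtered quasi-isomorphism, so Conjecture~\ref{conj:BLS} holds for $L$.
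\item\label{it:thin} If $g_T>0$ and the link is thin, then $\rank H_*(X,D^0)>\rank\Kh(L,\p)$.
\item\label{it:unbounded} The ratio $\rank H_*(X,D^0)/\rank\Kh(L,\p)$ is unbounded on the set of diagrams of any given link.
\end{enumerate}
\end{theorem}

Thus, for a thin link, the conjecture holds for precisely the diagrams of Turaev genus zero. It already fails for a three-crossing diagram of the unknot (Example~\ref{ex:unknot}). Nor can it be rescued by a good choice of diagram: quasi-alternating links are thin \cite{MO}, so it fails for every diagram of a non-alternating, quasi-alternating knot such as $8_{20}$.

The corrected statement uses a notion of equivalence that remembers the entire cube, and not just the height.

\begin{definition}
A linear map between spaces $\bigoplus_v C_v$ and $\bigoplus_v C'_v$, indexed by $v\in\{0,1\}^n$, is \emph{cubical} if it takes each $C_u$ into $\bigoplus_{v\ge u}C'_v$. A \emph{cubical complex} is a complex whose differential is cubical. A \emph{cubical equivalence} is a chain homotopy equivalence in which both maps and both homotopies are cubical.
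\end{definition}

\begin{theorem}\label{thm:quantum}
Let $L$ be any diagram as above, not necessarily connected.
\begin{enumerate}
\item\label{it:deform} There are cubical endomorphisms $d_{(3)},d_{(5)},\dots$ of $\CKh(L,\p)$, with $d_{(k)}$ of $(h,q)$-bidegree $(k,2k-2)$, and a cubical equivalence of delta-graded complexes
\[
(X,D)\simeq\bigl(\CKh(L,\p),\ d_{\Kh}+d_{(3)}+d_{(5)}+\cdots\bigr).
\]
\item\label{it:filt} There are a grading $\QQ$ on each summand of $X$, and a cubical automorphism $\phi$ of the $\Delta$-graded vector space $X$, such that $\phi^{-1}D\phi$ is filtered with respect to $\QQ$. The associated graded complex is cubically equivalent to $\CKh(L,\p)$, by maps which identify $\Delta$ with the delta grading and $\QQ$ with the quantum grading.
\end{enumerate}
\end{theorem}

Statement \eqref{it:filt} is Conjecture~\ref{conj:BLS} with $\QQ$ in place of $\GG$. It has all the consequences for which the conjecture was intended.

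\begin{corollary}\label{cor:ranks}
There is a delta-graded spectral sequence over $\Z_2$ from $\Kh(L,\p)$ to $\uHFK(-\hat\LL)$. Moreover, for every pointed link $\LL=(L,\p)$ with $l$ components, each containing at least one marked point, and for every $\delta$,
\begin{align}
\rank\Kh^\delta(L,\p)&\ge\rank\uHFK{}^\delta(-\hat\LL),\label{eq:pointed}\\
2^{l-1}\rank\rKh{}^\delta(L)&\ge\rank\HFK{}^\delta(-L).\label{eq:graded}
\end{align}
\end{corollary}

Both inequalities were conjectured in \cite[Section 4.2]{BLS}. The second is Nahm's inequality \cite{Nahm}, here with absolute gradings. The first appears to be new over $\Z_2$ for links, where it is sharper than \eqref{eq:rasmussen}. For example, it is an equality for unlinks, while the two sides of \eqref{eq:rasmussen} differ by a factor of $2^{l-1}$.

To prove Theorem~\ref{thm:quantum}, we let the polygons that define $D$ cross all the basepoints on $L$, with one variable for each basepoint. If the two variables on each edge are set equal, the Floer complex of $L_v$ becomes a resolution of $\CKh(L_v)$. This is the specialization used in unoriented knot Floer homology \cite{OSS}, and it also underlies \cite{Dow} and \cite{Nahm}. However, Manolescu's skein maps are not chain maps in this setting. We repair them by tensoring with a rank two matrix factorization at each crossing. Koszul factorizations entered link homology with Khovanov and Rozansky \cite{KR}, and Dowlin \cite{Dow} uses them at four-valent vertices, with the linear forms $S_c$ that appear below. Nahm \cite{Nahm} also has to correct his skein maps in order to build a cube.

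\begin{remark}
We work over $\Z_2$ because that is where $(X,D)$ is defined. The filtration $\QQ$ depends on choices, and we do not address the invariance of the later pages of its spectral sequence. For a link that is not thin, we do not decide which individual diagrams satisfy Conjecture~\ref{conj:BLS}. Theorem~\ref{thm:alexander}\eqref{it:width} does show that such a diagram must attain the upper bound $g_T+1$ for the width of $\rKh(L)$ proved in \cite{CKS}.
\end{remark}

\section{Khovanov homology for pointed links}\label{sec:kh}

In this section, we recall the pointed Khovanov complex and collect some algebra. Every complex has a delta grading, which the differential raises by $1$, and all maps are homogeneous for it. We write $\PP(H)=\sum_\delta(\rank H^\delta)s^\delta$. The numbers of positive and negative crossings of $L$ are $n_+$ and $n_-$, the number of circles in $L_v$ is $l_v$, and $u\lessdot v$ means that $u<v$ and $\abs v=\abs u+1$. Put
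\[
\delta_v=\tfrac12(\abs v-l_v-n_+).
\]

\subsection{The pointed complex}

Let $R=\F[a_p\mid p\in\p]$, with each $a_p$ of degree $1$. Let $I_v\subset R$ be generated by the sums $a_p+a_{p'}$ for $p,p'$ on the same circle of $L_v$. The summand of the Khovanov complex at $v$ is
\[
\CKh(L_v)=R/\bigl(I_v+(a_p^2\mid p\in\p)\bigr),
\]
with $1$ in degree $\delta_v$. The edge maps are $R$-linear. A merge sends $1$ to $1$, and a split sends $1$ to $a_p+a_{p'}$, where $p$ and $p'$ lie on the two new circles.

\begin{lemma}\label{lem:unique}
For $u\lessdot v$, the edge map is the only nonzero $R$-linear map $\CKh(L_u)\to\CKh(L_v)$ of degree $1$.
\end{lemma}

\begin{proof}
Such a map is determined by the image of $1$. For a merge this image is a constant. For a split it is a linear form annihilated by $a_p+a_{p'}$, and the only nonzero one is $a_p+a_{p'}$.
\end{proof}

Let $\Lambda_\p$ be the exterior algebra on generators $y_p$, $p\in\p$, of delta grading $0$. Then $\CKh(L,\p)=\Lambda_\p\otimes\CKh(L)$, and its differential $d_{\Kh}$ is the sum of the edge maps and $\sum_p y_p\otimes a_p$. The homological grading $h$ is $\abs v-n_-$ plus the degree in $\Lambda_\p$, and the quantum grading is $q=2h-2\delta$.

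The same definition makes sense for any set of marked points. By \cite[Proposition 2.9 and Lemmas 2.10 and 2.12]{BLS}, the homology is an invariant of the pointed link, adding a point to a component that already has one doubles $\PP(\Kh(L,\p))$, and
\begin{equation}\label{eq:onepoint}
\PP(\Kh(L,\{p\}))=(s^{1/2}+s^{-1/2})\,\PP(\rKh(L)).
\end{equation}
The complex $\CKh(L,\p)$ is an iterated mapping cone of $2^{m-1}$ copies of $\CKh(L,\{p\})$, with no shift in delta grading.

\subsection{The height spectral sequence}

For a circle $C$ of $L_v$, let $\alpha_C=\sum_{p\in C}y_p$. Let $\Lambda_v$ be the quotient of $\Lambda_\p$ by all the $\alpha_C$, and let $\Gamma_v$ be the exterior algebra on generators $\gamma_C$ of delta grading $1$. By \cite[Propositions 2.16 and 2.18]{BLS},
\[
\Kh(L_v,\p)\cong\Lambda_v\otimes\Gamma_v,
\]
a space of rank $2^m$ with $1\otimes1$ in degree $\delta_v$. The $d_1$ differential along an edge is
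\begin{equation}\label{eq:d1}
\lambda\otimes\gamma\longmapsto
\begin{cases}
\alpha_C\lambda\otimes\gamma&\text{if $C$ and $C'$ merge,}\\
\lambda\otimes(\gamma_C+\gamma_{C'})\gamma&\text{if a circle splits into $C$ and $C'$.}
\end{cases}
\end{equation}
In each case one factor is mapped to a quotient, and the other is lifted arbitrarily before it is multiplied. Notice that a merge is injective on the lowest delta grading $\Lambda_u\otimes1$, and that a split maps onto the highest delta grading of its target.

\subsection{Cubical complexes}

Call a cubical complex \emph{reduced} if the components $d^{v,v}$ of its differential all vanish.

\begin{lemma}\label{lem:reduced}
Every cubical complex is cubically isomorphic to the direct sum of a reduced complex and of acyclic complexes that are each concentrated at one vertex. A cubical chain map which is a quasi-isomorphism at every vertex is a cubical equivalence, and it induces an isomorphism of the reduced summands.
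\end{lemma}

\begin{proof}
Write $C_v=H_v\oplus U_v\oplus d^{v,v}U_v$, where $H_v\oplus d^{v,v}U_v=\ker d^{v,v}$. Let $H$ and $U$ be the sums over all $v$. The map $H\oplus U\oplus U\to C$ given by $(x,y,z)\mapsto x+y+dz$ is triangular with invertible diagonal, so it is a cubical isomorphism. Define $\eta(x+y+dz)=z$. Then $d\eta+\eta d$ is a cubical chain map, and it is a projection onto the sum of the acyclic complexes $U_v\oplus dU_v$. Its kernel is cubically identified with $H$, and is reduced by a dimension count or by inspection of the vertex components. For the second statement, the induced map of reduced summands is triangular with invertible diagonal.
\end{proof}

We also use the perturbation lemma, in the following form (see \cite{Cra}). Suppose that $d=d'+d''$ with $(d')^2=0$, and that $(\iota,\pi,\eta)$ is a contraction of $(C,d')$ onto its homology $H$, with $\eta d''$ nilpotent. Then $(C,d)$ is homotopy equivalent to $H$ with the differential
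\begin{equation}\label{eq:HPL}
\sum_{k\ge0}\pi d''(\eta d'')^k\iota,
\end{equation}
by maps and homotopies which are sums of compositions of $\iota$, $\pi$, $\eta$, and $d''$.

\subsection{Koszul factorizations}

For elements $f,g$ of a polynomial ring $P$ over $\F$, let $K(f,g)$ be the free $P$-module on $e_0,e_1$ with
\[
de_1=fe_0,\qquad de_0=ge_1.
\]
Thus $d^2=fg$, and these squares add under tensor product.

\begin{lemma}\label{lem:koszul}
Let $f_1,\dots,f_k$ be a regular sequence in $P$, and let $M$ be a free $P$-module. Let $d=d_-+d_+$ be a $P$-linear differential on $M\otimes\bigotimes_iK(f_i,0)$, where $d_-$ is the differential of $\bigotimes_iK(f_i,0)$ and $d_+$ does not decrease the number of factors $e_1$. Then taking the coefficient of $e_0\otimes\dots\otimes e_0$ modulo the $f_i$ is a quasi-isomorphism onto the quotient complex $M/(f_1,\dots,f_k)M$.
\end{lemma}

\begin{proof}
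The kernel is a subcomplex, and it is acyclic for $d_-$. Let $z$ be a $d$-cycle in the kernel, and let $z_j$ be its nonzero component with the smallest number $j$ of factors $e_1$. Then $d_-z_j=0$, so $z_j=d_-z'$ for some $z'$ with $j+1$ such factors. Every component of $z+dz'$ has more than $j$ such factors. After at most $k+1$ steps we find that $z$ is a boundary in the kernel.
\end{proof}

\section{Background on knot Floer homology}\label{sec:hfk}

We follow the conventions of \cite{BLS}. In particular $\delta=A-M$, where $A$ and $M$ are the Alexander and Maslov gradings. By \cite[Lemmas 3.2 and 3.5]{BLS}, an $l$-component link with $m$ marked points, at least one on each component, satisfies
\begin{equation}\label{eq:hfkunred}
\PP(\uHFK(\hat\LL))=2^{m-l}(s^{1/2}+s^{-1/2})\,\PP(\HFK(L)).
\end{equation}

\subsection{Curved complexes}

Our Heegaard diagrams lie on $S^2$. They have basepoints $w_p,z_p$ for $p\in\p$, and two further basepoints $w_0,z_0$ that share a region. Each component of the complement of a multicurve $\bm\eta$ contains one $w$ and one $z$. Give a class $\psi$ of polygons the weight
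\begin{equation}\label{eq:weight}
T^{n_{w_0}(\psi)}\prod_{p\in\p}a_p^{n_{z_p}(\psi)}b_p^{n_{w_p}(\psi)}.
\end{equation}
Let $F$ denote the weighted count of rigid holomorphic polygons. With $k$ inputs, these have Maslov index $\mu=2-k$.

Every periodic domain on $S^2$ is a combination of components of complements of single multicurves. Each such component has Maslov index $2$. So, if $n_w$ and $n_z$ denote total multiplicities, $\mu-n_w-n_z$ and $n_w-n_z$ depend only on the corners of a class. Hence the counts are finite in an admissible diagram.

Each of these components also contributes one boundary degeneration modulo $2$, and there are no others of index $2$ \cite[Theorem 5.5]{OS}. Therefore the map that counts disks for $(\bm\eta_0,\bm\eta_1)$ satisfies
\begin{equation}\label{eq:curvature}
F\circ F=\bigl(\omega(\bm\eta_0)+\omega(\bm\eta_1)\bigr)\id,
\end{equation}
where $\omega(\bm\eta)$ is the sum of the weights of the components of $S^2\smallsetminus\bm\eta$; compare \cite[Lemma 2.1]{Zem1}. The $A_\infty$ relations with two or more inputs hold in their usual form. Indeed, a bubble in a one-dimensional family of such polygons would leave behind a polygon of negative expected dimension.

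\subsection{Unlinks}

We need two results of Zemke about these curved complexes, in which each basepoint has its own variable. First, the homotopy type is independent of the Heegaard diagram of the pointed link \cite[Section 3]{Zem2}. Second, suppose that adjacent basepoints $w,z$ are inserted between consecutive basepoints $w',z'$ on the link. Then, for a suitable diagram and almost complex structure, the complex is tensored with $K(a_z+a_{z'},b_w+b_{w'})$ \cite[Proposition 5.3]{Zem1}. The maps involved respect the relative Maslov and Alexander gradings.

\begin{proposition}\label{prop:unlink}
Set $T=0$, and choose a point $p_C\in\p$ on each circle $C$ of $L_v$. The curved complex of the pointed unlink $\hat\LL_v$ is homotopy equivalent over $\F[a_p,b_p]$ to
\[
\bigotimes_C K(a_{p_C}b_{p_C},0)\ \otimes\ \bigotimes_{i=1}^{m-l_v}K(\lambda_i,\lambda_i'),
\]
where the $\lambda_i$ are independent linear forms that generate $I_v$, and the $\lambda'_i$ are linear forms in the $b_p$.
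\end{proposition}

\begin{proof}
Begin with only the points $p_C$. Use a diagram with one $\alpha$ curve and one $\beta$ curve for each $C$. These meet twice, their innermost bigon contains $w_{p_C}$ and $z_{p_C}$, and the common outer region contains $w_0$ and $z_0$. The two empty bigons for $C$ cancel, and the innermost bigon has weight $a_{p_C}b_{p_C}$. This gives the first tensor product. Now insert the other basepoints in adjacent pairs. The forms $a_z+a_{z'}$ that arise are the edges of a tree on the marked points of each circle, so they are independent and generate $I_v$.
\end{proof}

\section{The cube of resolutions for knot Floer homology}\label{sec:cube}

\subsection{Construction of the cube}

We recall the admissible multi-diagram $(S^2,\bm\alpha,\{\bm\beta(v)\})$ of \cite[Section 4.1]{BLS}. The curve $\alpha_p$ encircles the edge containing $p$, together with basepoints $w_p$ and $z_p$ near the two ends of that edge. The four basepoints around a crossing are alternately of types $w$ and $z$. Near each crossing, $\bm\beta(v)$ has two curves, which pair off these four basepoints just as the arcs of $L_v$ do. The points $w_0,z_0$ lie in the unbounded region. Let $X_v=\uCFK(\bm\alpha,\bm\beta(v))$ and $X=\bigoplus_vX_v$. The two gradings on $X_v$ are
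\[
\Delta=A-M+\tfrac12(\abs v-n_+),\qquad \GG=A+\tfrac12(\abs v-l_v).
\]

For $u\le v$, a \emph{labeling} $\epsilon$ assigns $0$ or $1$ to each crossing at which $u$ and $v$ differ. We write $\abs\epsilon$ for the sum of the labels, and use the same letter for restrictions of $\epsilon$. We need the following facts from \cite[Section 5]{BL}; see also the proof of \cite[Lemma 4.5]{BLS}. For $u<v$, the generators of $\uCFK(\bm\beta(u),\bm\beta(v))$ of minimal delta grading are cycles $\Theta^\epsilon_{u,v}$, one for each labeling. If $u\lessdot v$, then $A(\Theta^1_{u,v})=A(\Theta^0_{u,v})+1$. If $u<u'<v$, then the count of triangles missing the basepoints gives
\begin{equation}\label{eq:nearest}
\Theta^\epsilon_{u,u'}\otimes\Theta^\epsilon_{u',v}\longmapsto\Theta^\epsilon_{u,v}.
\end{equation}
This is the usual nearest-point computation, since near any one crossing two of the three multicurves are small translates of each other.

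Define
\begin{equation}\label{eq:f}
f^\epsilon_{u,v}(\x)=\sum_{u=v^0\lessdot\dots\lessdot v^k=v}F\bigl(\x\otimes\Theta^\epsilon_{v^0,v^1}\otimes\dots\otimes\Theta^\epsilon_{v^{k-1},v^k}\bigr).
\end{equation}
For $u=v$ this is the count of disks, which we denote $\partial_v$. When all the variables are set to zero, the sum of all the $f^\epsilon_{u,v}$ is $D$, and the sum of those with $\abs\epsilon=0$ is $D^0$. In that setting we have the following precise form of Theorem~\ref{thm:BLS}.

\begin{theorem}[{\cite[Proposition 3.6, Lemma 4.2, Theorems 4.1 and 4.4]{BLS}}]\label{thm:recall}
The map $f^\epsilon_{u,v}$ has $(\Delta,\GG)$-bidegree $(1,\abs\epsilon)$, and $H_*(X,D)\cong\uHFK(-\hat\LL)$ as delta-graded spaces. There are isomorphisms $H_*(X_v)\cong\Lambda_v\otimes\Gamma_v$ under which $1\otimes1$ has bidegree $(\delta_v,\frac12(\abs v-l_v))$, each $y_p$ has bidegree $(0,-1)$, and each $\gamma_C$ has bidegree $(1,0)$. For $u\lessdot v$, the map induced by $f^0_{u,v}$ is \eqref{eq:d1}.
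\end{theorem}

\subsection{Polygons that cross the basepoints}

We now keep the variables in \eqref{eq:f}, and introduce one more. Fix $p_*\in\p$ and a generic point on $\alpha_{p_*}$. Multiply the weight \eqref{eq:weight} by $t^{\zeta(\psi)}$, where $\zeta(\psi)$ is the signed number of times that $\partial\psi$ passes through this point. Signs are chosen so that $\zeta=1$ on the small disk bounded by $\alpha_{p_*}$. The discussion of Section~\ref{sec:hfk} applies to these weights as well. The variables $T$ and $t$ will be needed only in Section~\ref{subsec:alexander}.

Give $a_p$, $b_p$, $T$, and $t$ the bidegrees $(1,1)$, $(1,-1)$, $(2,0)$, and $(0,0)$, respectively. Then $f^\epsilon_{u,v}$ still has bidegree $(1,\abs\epsilon)$. To see this, it suffices to show that a class $\psi$ from $\x$ to $\y$, with $k$ further corners as in \eqref{eq:f}, satisfies
\begin{align*}
\Delta(\y)-\Delta(\x)&=\mu(\psi)+k-n_w(\psi)-n_z(\psi),\\
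\GG(\y)-\GG(\x)&=\abs\epsilon+n_w(\psi)-n_z(\psi).
\end{align*}
For $k=0$ these are the usual grading formulas. For $k=1$ and $\epsilon=0$ they hold up to additive constants, and the constants vanish because the map \eqref{eq:d1} is nonzero of bidegree $(1,0)$. The case $\epsilon=1$ follows by splicing in a disk from $\Theta^1$ to $\Theta^0$. In general $\psi$ is a concatenation of $k$ such triangles, up to periodic domains, and both formulas are additive.

At a crossing $c$, let $c_1,c_2\in\p$ be the points whose $w$ basepoints are near $c$, and let $c_3,c_4$ be those whose $z$ basepoints are near $c$. Number them so that the $0$-resolution joins $c_1$ to $c_3$ and $c_2$ to $c_4$. When $c$ is understood, we write $a_i$ and $b_i$ for $a_{c_i}$ and $b_{c_i}$. Each point of $\p$ occurs exactly once as a $c_1$ or $c_2$, and exactly once as a $c_3$ or $c_4$. So \eqref{eq:curvature} becomes
\begin{equation}\label{eq:vertex}
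\partial_v^2=\sum_c\omega_{c,v_c}+(1+t)\,a_{p_*}b_{p_*}+(1+t^{-1})\,T,
\end{equation}
where
\[
\omega_{c,0}=b_1(a_1+a_3)+b_2(a_2+a_4),\qquad\omega_{c,1}=b_1(a_1+a_4)+b_2(a_2+a_3).
\]

\begin{proposition}\label{prop:relation}
Let $u<v$, and let $\epsilon^c$ be obtained from the labeling $\epsilon$ by changing the label of $c$. Then
\[
\sum_{u\le u'\le v}f^\epsilon_{u',v}\circ f^\epsilon_{u,u'}
=\sum_{c\,:\,\epsilon_c=0}(b_{c_1}+b_{c_2})\,f^{\epsilon^c}_{u,v}
+\sum_{c\,:\,\epsilon_c=1}(a_{c_3}+a_{c_4})\,f^{\epsilon^c}_{u,v}.
\]
\end{proposition}

\begin{proof}
We first evaluate $F$ on $\Theta^\epsilon_{v^0,v^1}\otimes\dots\otimes\Theta^\epsilon_{v^{k-1},v^k}$, where $v^0\lessdot\dots\lessdot v^k$. By \eqref{eq:nearest}, there is a class with these inputs and output $\Theta^\epsilon_{v^0,v^k}$ which has index $0$ and misses the basepoints. Hence any class $\psi$ with these inputs and output $\y$ satisfies
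\[
\mu(\psi)=n_w(\psi)+n_z(\psi)+\bigl(\delta(\y)-\delta(\Theta^\epsilon_{v^0,v^k})\bigr).
\]
All three terms are nonnegative if $\psi$ has a holomorphic representative, while a class that contributes to $F$ has $\mu=2-k$. So $F$ vanishes on these inputs for $k\ge3$, and is given by \eqref{eq:nearest} for $k=2$.

Let $k=1$, and let $c$ be the crossing that changes. The disks that miss the basepoints contribute zero, since the $\Theta^\epsilon$ are cycles. The others cover a single basepoint once and end at $\Theta^0$ or $\Theta^1$. The Alexander grading then shows that $F(\Theta^0)=\mathsf b\,\Theta^1$ and $F(\Theta^1)=\mathsf a\,\Theta^0$, where $\mathsf a$ is a linear form in the $a_p$ and $\mathsf b$ is a linear form in the $b_p$. By \eqref{eq:curvature}, $\mathsf a\mathsf b=(a_3+a_4)(b_1+b_2)$. Therefore
\[
F(\Theta^0)=(b_1+b_2)\Theta^1,\qquad F(\Theta^1)=(a_3+a_4)\Theta^0.
\]

Now sum the $A_\infty$ relations for the inputs in \eqref{eq:f} over all sequences from $u$ to $v$. The terms in which the inner polygon has $\x$ as an input give the left side of the proposition. The terms in which its inputs are two $\Theta$'s cancel in pairs, by \eqref{eq:nearest}, when we interchange the order of the two crossings. Those with one $\Theta$ give the right side, and the rest vanish.
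\end{proof}

\subsection{The quantum filtration}\label{subsec:quantum}

In this subsection $T=0$ and $t=1$. Order the crossings, and define linear forms
\[
\kappa_c^0=a_1+a_3,\quad \kappa_c^1=a_1+a_4,\quad S_c=a_1+a_2+a_3+a_4,\quad \ell_c=a_2+\sum_{c'<c}S_{c'}.
\]

\begin{lemma}\label{lem:identity}
We have $\sum_c(\ell_cS_c+\kappa_c^0\kappa_c^1)=0$ in $R$.
\end{lemma}

\begin{proof}
Work over $\Z$, and lift $S_c$ to $\tilde S_c=a_1+a_2-a_3-a_4$. Expanding shows that
\[
2\bigl(a_2\tilde S_c+(a_1-a_3)(a_1-a_4)\bigr)=\tilde S_c^{\,2}+(a_1^2+a_2^2-a_3^2-a_4^2).
\]
Sum over $c$. The last term sums to zero. Also $\sum_c\tilde S_c=0$, so $\sum_c\tilde S_c^{\,2}=-2\sum_{c'<c}\tilde S_c\tilde S_{c'}$. Divide by $2$ and reduce modulo $2$.
\end{proof}

Let $P=R[r_c]$, with one new variable $r_c$ of degree $1$ for each crossing. Make the substitution
\begin{equation}\label{eq:subst}
b_{c_1}=\ell_c+r_c,\qquad b_{c_2}=\ell_c,
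\end{equation}
so that the $f^\epsilon_{u,v}$ become $P$-linear maps. Then $b_1+b_2=r_c$ and $\omega_{c,i}=\ell_cS_c+r_c\kappa_c^i$.

Let $N_c$ be the free $P$-module on $e_0,e_1$, both in degree $0$, and let $\sigma_c$ interchange $e_0$ and $e_1$. For $i=0,1$, let $d_{c,i}$ be the operator on $N_c$ that makes it the factorization $K(r_c+\kappa_c^{1-i},\kappa_c^i)$. In matrices,
\[
d_{c,0}=\begin{pmatrix}0&r_c+\kappa_c^1\\ \kappa_c^0&0\end{pmatrix},\qquad
d_{c,1}=\begin{pmatrix}0&r_c+\kappa_c^0\\ \kappa_c^1&0\end{pmatrix},\qquad
\sigma_c=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Direct multiplication gives
\begin{gather}
d_{c,i}^2+\omega_{c,i}=\ell_cS_c+\kappa_c^0\kappa_c^1,\label{eq:N1}\\
d_{c,1}+d_{c,0}=(a_3+a_4)\sigma_c,\qquad d_{c,1}\sigma_c+\sigma_cd_{c,0}=b_1+b_2.\label{eq:N2}
\end{gather}
Set $Y_v=X_v\otimes_\F\bigotimes_cN_c$, where the $N_c$ are tensored over $P$, and set $Y=\bigoplus_vY_v$. With $\sigma^\epsilon=\prod_c\sigma_c^{\epsilon_c}$, define
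\[
D_Y=\sum_{u\le v}\sum_\epsilon f^\epsilon_{u,v}\otimes\sigma^\epsilon+\sum_v\sum_c\id_{X_v}\otimes\, d_{c,v_c}.
\]
This is a cubical map of degree $1$. It is also odd for the following \emph{parity}. Grade $X$ by $\Delta-\GG+n_+/2$ modulo $2$, and declare $e_1$ to be odd and $e_0$ and all the variables to be even. Then $f^\epsilon_{u,v}$ has parity $1+\abs\epsilon$, while $\sigma_c$ and $d_{c,i}$ are odd.

\begin{lemma}
The map $D_Y$ satisfies $D_Y^2=0$.
\end{lemma}

\begin{proof}
The component of $D_Y^2$ from $v$ to $v$ is $\sum_c(\omega_{c,v_c}+d_{c,v_c}^2)$. It vanishes by \eqref{eq:N1} and Lemma~\ref{lem:identity}. For $u<v$, the component from $u$ to $v$ is
\[
\sum_\epsilon\sum_{u\le u'\le v}f^\epsilon_{u',v}f^\epsilon_{u,u'}\otimes\sigma^\epsilon
+\sum_\epsilon\sum_cf^\epsilon_{u,v}\otimes\bigl(d_{c,v_c}\sigma^\epsilon+\sigma^\epsilon d_{c,u_c}\bigr).
\]
In the second sum, a crossing with $u_c=v_c$ contributes zero. By \eqref{eq:N2}, any other crossing contributes $(a_3+a_4)f^\epsilon_{u,v}\otimes\sigma^{\epsilon^c}$ if $\epsilon_c=0$, and $(b_1+b_2)f^\epsilon_{u,v}\otimes\sigma^{\epsilon^c}$ if $\epsilon_c=1$. After exchanging $\epsilon$ with $\epsilon^c$, these are exactly the terms that Proposition~\ref{prop:relation} gives for the first sum.
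\end{proof}

Now form the Koszul complex $Z=\Lambda_\p\otimes Y$, with differential $D_Y+\sum_py_p\otimes a_p$, and declare each $y_p$ to be odd. We will compare $Z$ first with $(X,D)$ and then with $\CKh(L,\p)$. Define $\rho\colon Z\to X$ by taking the coefficient of $\prod_py_p$, setting all the variables to zero, and sending both $e_0$ and $e_1$ to $1$ in every $N_c$.

\begin{proposition}\label{prop:rho}
The map $\rho$ is a cubical equivalence from $Z$ to $(X,D)$.
\end{proposition}

\begin{proof}
Setting the variables to zero kills the $b_p$, the $d_{c,i}$, and $\sum_py_p\otimes a_p$. The last step in the definition of $\rho$ turns each $\sigma_c$ into the identity. So $\rho$ is a chain map, and it preserves the summands.

Fix $v$, and use the basis $e_0$, $e_1'=e_0+e_1$ of $N_c$. For either value of $i$, the coefficient of $e_0$ in $d_{c,i}e_1'$ is $r_c+\kappa_c^0+\kappa_c^1$. The factor $\Lambda_\p$ is $\bigotimes_pK(a_p,0)$, with $y_p$ playing the role of $e_0$. The forms $a_p$ and $r_c+\kappa_c^0+\kappa_c^1$ are a regular sequence which generates the ideal of all the variables. In this basis, $\rho\colon Z_v\to X_v$ is precisely the map of Lemma~\ref{lem:koszul}, so it is a quasi-isomorphism. Now apply Lemma~\ref{lem:reduced}.
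\end{proof}

\begin{proposition}\label{prop:vertices}
For each $v$, there is an isomorphism of graded $R$-modules $H_*(Y_v)\cong\CKh(L_v)$.
\end{proposition}

\begin{proof}
Apply the substitution \eqref{eq:subst} to the homotopy equivalence of Proposition~\ref{prop:unlink}, and tensor with the $N_c$. We find that $Y_v$ is homotopy equivalent over $P$ to a tensor product of Koszul factorizations, whose first entries are
\[
\lambda_i\quad(1\le i\le m-l_v),\qquad r_c+\kappa_c^{1-v_c}\quad(\text{all }c),\qquad a_{p_C}b_{p_C}\quad(\text{all }C).
\]
The forms of the first two kinds are independent, and the quotient of $P$ by them is $R/I_v$. We claim that $b_p=a_p$ in this quotient. Every $S_{c'}$ lies in $I_v$, so $b_2=\ell_c=a_2$. If $v_c=0$, then $a_4=a_2$ and $r_c=\kappa_c^1=a_1+a_2$. If $v_c=1$, then $a_3=a_2$ and $r_c=\kappa_c^0=a_1+a_2$. In both cases $b_1=b_2+r_c=a_1$, which proves the claim.

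The entries of the third kind therefore become the squares of the $l_v$ variables of the polynomial ring $R/I_v$. So the entire sequence is regular, and Lemma~\ref{lem:koszul} identifies $H_*(Y_v)$ with $\CKh(L_v)$.

The generator $1$ has the degree of $e_0\otimes\dots\otimes e_0$. In a factor with linear first entry, $e_0$ and $e_1$ have the same degree, and in a factor with quadratic first entry, $e_1$ has degree one more than $e_0$. Thus $1$ lies in the lowest degree of $H_*(X_v)$, which is $\delta_v$.
\end{proof}

\begin{proposition}\label{prop:edges}
For $u\lessdot v$, the component $g\colon Y_u\to Y_v$ of $D_Y$ induces the Khovanov edge map on homology.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unique}, it is enough to show that $g_*\ne0$. For any vertex $v'$, let $\operatorname{in}\colon Y_{v'}\to Z_{v'}$ be multiplication by $\prod_py_p$, and let $\operatorname{pr}\colon Z_{v'}\to Y_{v'}$ take the coefficient of $1\in\Lambda_\p$. These are chain maps, and they commute with $g$.

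Filter $Z_{v'}$ by the degree in $\Lambda_\p$. By Proposition~\ref{prop:vertices}, the $E_2$ page is $\Kh(L_{v'},\p)$, of rank $2^m$. By Proposition~\ref{prop:rho}, $H_*(Z_{v'})$ also has rank $2^m$, so the spectral sequence degenerates at $E_2$. In the highest $\Lambda_\p$-degree, $E_2$ is the quotient of $\CKh(L_{v'})$ by all the $a_p$. In the lowest, it is the subspace annihilated by all the $a_p$. Consequently $\operatorname{in}_*(1)\ne0$, and the top-degree element $\prod_Ca_{p_C}$ lies in the image of $\operatorname{pr}_*$.

Under $\rho$, the map $H_*(Z_u)\to H_*(Z_v)$ induced by $g$ becomes $(f^0_{u,v})_*+(f^1_{u,v})_*$. The first term preserves $\GG$ and the second raises it. So in any delta grading where the first term is injective, or surjective, the sum is too.

If the edge is a merge, the sum is therefore injective in degree $\delta_u$, by \eqref{eq:d1}. Hence $\operatorname{in}_*g_*(1)\ne0$. If the edge is a split, the sum maps onto the top degree $\delta_v+l_v$ of $H_*(Z_v)$. Hence $\prod_Ca_{p_C}=\operatorname{pr}_*(\id\otimes g)_*(z)=g_*\operatorname{pr}_*(z)$ for some $z\in H_*(Z_u)$. In both cases $g_*\ne0$.
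\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Define $h$ on $Z$ to be $\abs v-n_-$ plus the degree in $\Lambda_\p$. Let $d'$ be the sum of the differentials of the complexes $Y_v$, and let $d''$ be the rest of the differential of $Z$. Then $d'$ preserves $h$, and every term of $d''$ raises it. Choose an $\F$-linear contraction of each $Y_v$ onto its homology, homogeneous for the degree and the parity, and tensor it with $\Lambda_\p$. Formula \eqref{eq:HPL} gives a cubically equivalent complex on
\[
\bigoplus_v\Lambda_\p\otimes H_*(Y_v)=\CKh(L,\p),
\]
with differential $\sum_{k\ge1}d_{(k)}$, where $d_{(k)}$ raises $h$ by $k$. The term $d_{(1)}$ is induced by $\sum_py_p\otimes a_p$ and the edge maps of $Y$. By Propositions~\ref{prop:vertices} and~\ref{prop:edges}, it is $d_{\Kh}$.

Each $d_{(k)}$ raises $\delta$ by $1$, so it raises $q=2h-2\delta$ by $2k-2$. Each $H_*(Y_v)$ is a cyclic $R$-module, so it lies in a single parity, and the edge maps are odd and nonzero. Hence the parity on $\CKh(L,\p)$ equals $h$ plus a constant. As the differential is odd, $d_{(k)}=0$ for even $k$. Together with Proposition~\ref{prop:rho}, this proves \eqref{it:deform}.

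For \eqref{it:filt}, apply \eqref{eq:HPL} to the complex just constructed, taking $d'$ to be the part of $d_{\Kh}$ that preserves $v$ and using a bigraded contraction at each vertex. Every remaining term raises $\abs v$ or $q$, and none lowers either, so the lemma applies. We obtain a cubically equivalent complex $E=\bigoplus_v\Kh(L_v,\p)$ whose differential does not decrease $q$. The $q$-preserving part of this differential is what the same formula gives for $d_{\Kh}$ alone. So the associated graded complex of $E$ is cubically equivalent to $\CKh(L,\p)$, as a bigraded complex.

Since $\rank E_v=2^m=\rank H_*(X_v)$, the complex $E$ is reduced. By Lemma~\ref{lem:reduced}, there is a cubical isomorphism $\phi\colon E\oplus C\to(X,D)$, where $C$ is a sum of acyclic complexes concentrated at single vertices. Identify $E_v\oplus C_v$ with $X_v$ by the component $\phi^{v,v}$. Let $\QQ$ be $q$ on $E$ and constant on $C$.
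\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ranks}]
The spectral sequence is that of the filtration $\QQ$. It gives \eqref{eq:pointed} when $\p$ has one point on each edge of a diagram. Changing the set of marked points multiplies both sides by the same power of $2$, so \eqref{eq:pointed} holds in general.

For \eqref{eq:graded}, return to one point on each edge. Write $\mathsf f\succeq\mathsf g$ if $\mathsf f-\mathsf g$ is $1+s$ times a Laurent polynomial in $s^{1/2}$ with nonnegative coefficients. The mapping cone description of $\CKh(L,\p)$ and our spectral sequence give
\[
2^{m-1}\PP(\Kh(L,\{p\}))\succeq\PP(\Kh(L,\p))\succeq\PP(\uHFK(-\hat\LL)).
\]
Substitute \eqref{eq:onepoint} and \eqref{eq:hfkunred}, and divide by $s^{1/2}+s^{-1/2}$. We conclude that $2^{m-1}\PP(\rKh(L))-2^{m-l}\PP(\HFK(-L))$ has nonnegative coefficients.
\end{proof}

\subsection{The Alexander filtration}\label{subsec:alexander}

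We turn to $(X,D^0)$, and assume from now on that $L$ is connected. This complex is the direct sum of its $\GG$-homogeneous pieces. By Theorem~\ref{thm:recall}, $H_*(X_v)$ is supported where
\begin{equation}\label{eq:support}
\delta_v\le\Delta\le\delta_v+l_v,\qquad\tfrac12(\abs v+l_v)-m\le\GG\le\tfrac12(\abs v-l_v).
\end{equation}
These facts already give a counterexample.

\begin{example}\label{ex:unknot}
Let $U$ be the closure of a two-strand braid with two positive crossings followed by one negative crossing. This is a diagram of the unknot, with $m=6$ and $n_+=2$. Its oriented resolution is $(0,0,1)$, and a resolution that differs from this one in $k\ge1$ places has $k$ circles. In particular $l_\zero=1$, while $\abs v+l_v\ge3$ for $v\ne\zero$.

By \eqref{eq:support}, only the vertex $\zero$ has homology in $\GG=-\frac{11}2$. This homology therefore survives to $H_*(X,D^0)$. It has one generator with $\Delta=-\frac32$ and one with $\Delta=-\frac12$. But $\Kh(U,\p)$ and $H_*(X,D)$ both have rank $32$ in each of the gradings $\pm\frac12$, and vanish in all others. Since $H_*(X,D^0)$ is at least as large as $H_*(X,D)$ in each grading, its rank exceeds $64=\rank\Kh(U,\p)$.
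\end{example}

To treat a general diagram, we use the resolutions with a single circle. For these, set $j(v)=\frac12(\abs v+1-l_\zero)$, and define
\[
P_L(\tau)=\sum_{l_v=1}(-\tau)^{j(v)}.
\]
This polynomial counts the quasi-trees of the all-$0$ ribbon graph by genus, as in \cite{CKS}. Both $\abs v+l_v$ and $\abs v-l_v$ are nondecreasing along edges of the cube, so $0\le j(v)\le g_T$. Both extremes occur: since $L$ is connected, we can reach a single circle from $L_\zero$, or from $L_\one$, by merges alone. So $P_L$ has degree $g_T$ and nonzero constant term. With $\delta_*=\frac12(l_\zero-n_+)-1$, we have
\begin{equation}\label{eq:deltastar}
\delta_v=\delta_*+j(v)\qquad\text{when }l_v=1.
\end{equation}

The Euler characteristic of $(X,D^0)$ is zero, but we can divide out the factor responsible for this.

\begin{proposition}\label{prop:euler}
There is a $(\Delta,\GG)$-bigraded vector space $\bar H$ such that $H_{\delta}(X,D^0)\cong\bar H_{\delta}\oplus\bar H_{\delta+1}$ in each grading $\GG$. Its Euler characteristic with respect to $\Delta$, with $\tau$ recording $\GG$, is
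\begin{equation}\label{eq:euler}
\pm\,\tau^{\,l_\zero/2-m}\,(1+\tau)^{m-1}P_L(\tau).
\end{equation}
Moreover, $\rank H_*(X,D)\ge2^m\abs{P_L(1)}$.
\end{proposition}

\begin{proof}
Set $a_p=b_p=0$, but keep $T$ and $t$. Let $\bar D$ be the sum of the maps $f^\epsilon_{u,v}$ with $\abs\epsilon=0$. By \eqref{eq:vertex} and Proposition~\ref{prop:relation}, $\bar D^2=(1+t^{-1})T$. Write $\bar D=\bar D_0+T\bar D_1+\cdots$. Then $\bar D_0$ is a differential on $\bar X=X\otimes\F[t^{\pm1}]$, and $\bar D_1$ is a null-homotopy of $1+t^{-1}$. Let $\bar H=H_*(\bar X,\bar D_0)$. The long exact sequence of
\[
0\longrightarrow\bar X\xrightarrow{\ 1+t^{-1}\ }\bar X\longrightarrow(X,D^0)\longrightarrow0
\]
breaks into short exact sequences, which proves the first statement.

The same argument applies to each vertex separately. So, by Theorem~\ref{thm:recall}, $H_*(\bar X_v)$ is finite-dimensional, with Poincar\'e polynomial
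\[
s^{\delta_v+1}(1+s)^{l_v-1}\,\tau^{(\abs v-l_v)/2}(1+\tau^{-1})^{m-l_v}.
\]
Its Euler characteristic vanishes unless $l_v=1$. Summing over $v$ and using \eqref{eq:deltastar} gives \eqref{eq:euler}.

Finally, repeat the argument with the sum of all the $f^\epsilon_{u,v}$, forgetting $\GG$. It shows that $H_*(X,D)$ has twice the rank of a space whose Euler characteristic is $\pm2^{m-1}P_L(1)$.
\end{proof}

For the diagram of Example~\ref{ex:unknot}, $P_U=1-2\tau$. The coefficients of $(1+\tau)^5P_U$ are $1,3,0,-10,-15,-9,-2$, so in fact $\rank H_*(X,D^0)\ge80$.

Next we bound the common $E_2$ page of Theorem~\ref{thm:BLS} from above. The argument is modeled on the spanning tree model for Khovanov homology \cite{CK,Weh}.

\begin{proposition}\label{prop:trees}
In each delta grading, the rank of the common $E_2$ page is at most that of $\bigoplus_{l_v=1}\Lambda_v\otimes\Gamma_v$.
\end{proposition}

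\begin{proof}
We prove the same statement for each face of the cube whose partially resolved diagram is connected, by induction on the dimension of the face. If both resolutions of some remaining crossing are connected, use the long exact sequence for that crossing.

Otherwise, each remaining crossing has a resolution that disconnects the diagram. Let $v^+$ be the vertex at which all of these resolutions are chosen. Consider the graph whose vertices are the circles of $L_{v^+}$ and whose edges are the remaining crossings. It is connected and each edge separates it, so it is a tree. The vertices $v$ of the face correspond to the sets $B$ of edges of the tree, with $L_v$ obtained by merging circles along $B$. Exactly one of them, say $v^-$, has a single circle.

Choose a root circle $C_0$. For an edge $c$, let $\eta_c$ be the sum of the $\alpha_C$ over the circles that $c$ separates from the root, and let $\gamma_c$ be the sum of the generators $\gamma_C$ at the two ends of $c$. The $\eta_c$ and $\sum_py_p$ form a basis for the span of the $\alpha_C$. Extending it to a basis for the span of the $y_p$, we get
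\[
\Lambda_v\otimes\Gamma_v=\Lambda_{v^+}\otimes\Lambda^*(\gamma_{C_0})\otimes\bigotimes_{c\in B}\Lambda^*(\eta_c)\otimes\bigotimes_{c\notin B}\Lambda^*(\gamma_c).
\]
By \eqref{eq:d1}, the $E_1$ page of the face is the tensor product of $\Lambda_{v^+}\otimes\Lambda^*(\gamma_{C_0})$ with one complex for each $c$. This complex is
\[
\Lambda^*(\gamma_c)\to\Lambda^*(\eta_c),\quad 1\mapsto\eta_c,\ \gamma_c\mapsto0,
\qquad\text{or}\qquad
\Lambda^*(\eta_c)\to\Lambda^*(\gamma_c),\quad 1\mapsto\gamma_c,\ \eta_c\mapsto0,
\]
according to whether $c$ is a merge or a split. In both cases the homology has rank $2$ and lies in the delta grading of $\Lambda^*(\eta_c)$. So the homology of the face is isomorphic to $\Lambda_{v^-}\otimes\Gamma_{v^-}$ as a delta-graded space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alexander}]
\eqref{it:width} By Proposition~\ref{prop:trees} and \eqref{eq:deltastar}, $H_*(X,D^0)$ is supported in the gradings $\delta_*\le\Delta\le\delta_*+g_T+1$. We show that both ends occur. The extreme exponents in \eqref{eq:euler} are
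\[
\GG_-=\tfrac12l_\zero-m,\qquad\GG_+=\tfrac12(n-l_\one),
\]
so the homology is nonzero in each of these two gradings. By Proposition~\ref{prop:euler}, in each of them it is nonzero in two consecutive delta gradings.

By \eqref{eq:support}, only vertices with $\abs v+l_v=l_\zero$ contribute to $\GG_-$, and their homology has $\Delta\le\delta_*+1$. Hence the grading $\delta_*$ occurs. Only vertices with $\abs v-l_v=n-l_\one$ contribute to $\GG_+$, and their homology has $\Delta\ge\delta_*+g_T$. Hence the grading $\delta_*+g_T+1$ occurs.

\eqref{it:alt} If $g_T=0$, then $P_L(1)$ is the number of vertices with $l_v=1$. Propositions~\ref{prop:euler} and~\ref{prop:trees} give $\rank E_2\le2^mP_L(1)\le\rank H_*(X,D)$. The ranks of $H_*(X,D^0)$ and $\Kh(L,\p)$ both lie between $\rank H_*(X,D)$ and $\rank E_2$; for the latter we use Corollary~\ref{cor:ranks}. So both height spectral sequences degenerate at $E_2$.

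A finite-dimensional filtered complex over a field is a direct sum of filtered complexes of the forms $\F$ and $\F\xrightarrow{\cong}\F$. If its spectral sequence degenerates at $E_2$, each arrow changes the filtration level by $0$ or $1$. Discarding the arrows of the first kind gives a filtered homotopy equivalence with $(E_1,d_1)$ that induces the identity on $E_1$. Composing these equivalences for our two complexes with the isomorphism of Theorem~\ref{thm:BLS} gives the required map.

\eqref{it:thin} Compute the Euler characteristic of the reduced Khovanov complex with respect to $\delta$. Only the vertices with $l_v=1$ contribute, and the result is $\pm P_L(1)$. For a thin link we therefore have $\rank\rKh(L)=\abs{P_L(1)}$. By \eqref{eq:onepoint} and the mapping cone description, $\Kh(L,\p)$ has width at most $2$ and rank at most $2^m\abs{P_L(1)}$. Corollary~\ref{cor:ranks} and Proposition~\ref{prop:euler} now show that $\Kh(L,\p)\cong H_*(X,D)$ as delta-graded spaces. The space $H_*(X,D^0)$ is at least as large as $H_*(X,D)$ in each grading, and it has width $g_T+2>2$. So its total rank is strictly larger.

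\eqref{it:unbounded} Let $L$ be a connected diagram of the link, and let $L^k$ be its connected sum with $k$ copies of the diagram $U$ of Example~\ref{ex:unknot}. A resolution of a connected sum has one circle if and only if the resolutions of the summands do, and $j$ is additive. Hence $P_{L^k}=P_L\cdot(1-2\tau)^k$. The diagram $L^k$ has $m+6k$ marked points, so its pointed Khovanov homology has rank $2^{6k}\rank\Kh(L,\p)$. On the other hand, Proposition~\ref{prop:euler} shows that for every complex number $\tau$ of modulus $1$, the complex $(X,D^0)$ of $L^k$ satisfies
\[
\rank H_*(X,D^0)\ge2\,\abs{1+\tau}^{m-1}\abs{P_L(\tau)}\cdot\abs{(1+\tau)^6(1-2\tau)}^k.
\]
For $\tau=e^{i\theta}$ and $\xi=\sin^2(\theta/2)$, we have
\[
\abs{(1+\tau)^6(1-2\tau)}^2=2^{12}(1-\xi)^6(1+8\xi)=2^{12}\bigl(1+2\xi+O(\xi^2)\bigr).
\]
Choose a small $\theta\ne0$ with $P_L(e^{i\theta})\ne0$. Then the ratio of the two ranks grows exponentially with $k$.
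\end{proof}

\begin{remark}
The gradings explain why Theorem~\ref{thm:BLS} does not lift to the chain level in general. On the Khovanov side, $1\otimes1\in\Lambda_v\otimes\Gamma_v$ has $h=\abs v+l_v-n_-$, and multiplication by $y_p$ and $\gamma_C$ changes $h$ by $+1$ and $-1$, respectively \cite[Sections 2.5, 2.6, and 4.2]{BLS}. So the common $E_1$ page satisfies
\[
h+\Delta+\GG=2\abs v-n_--\tfrac12n_+.
\]
The differential $d_r$ in the height spectral sequence of $\CKh(L,\p)$ therefore raises $\GG$ by $2r-2$, whereas that of $(X,D^0)$ preserves $\GG$. They have the same degree only when $r=1$. By induction on $r$, a filtered chain map inducing the isomorphism of Theorem~\ref{thm:BLS} can exist only if both spectral sequences degenerate at $E_2$.
\end{remark}

\end{document}
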